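\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{NON-ALGEBRAIC COMBINATORIAL PATCHWORKS IN RULED SURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $n\ge2$ and $d\ge4$ we construct a primitive combinatorial patchwork of bidegree $(d,0)$ in $\Sigma_n$ which has only ordinary tangencies with the ruling, and whose position with respect to the ruling is not that of any real algebraic curve of the same bidegree. The bound $d\ge4$ is optimal. In $\Sigma_1$ we obtain such curves for all $d\ge6$.
\end{abstract}

\section{Introduction}

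Viro's patchworking \cite{V} assembles a real algebraic curve from pieces whose Newton polygons form a convex subdivision of a given polygon. In its most elementary form, the input is a triangulation by lattice triangles of area $1/2$ together with a sign at each lattice point. We call the output a \emph{T-curve}, whether or not the triangulation is convex.

Itenberg and Shustin \cite{IS} showed that, without convexity, the gluing still gives a real pseudoholomorphic curve in the ruled surface $\Sigma_n$. Its position with respect to the pencil $\cL$ of real fibers is obtained by scanning the pieces from left to right. This scanning order is usually not unique.

An \emph{$\cL$-isotopy} is an isotopy of $\RR\Sigma_n$ which takes fibers to fibers and preserves their intersection multiplicities with the curve. It need not preserve the exceptional section. A smooth curve is \emph{$\cL$-nonsingular} if each fiber is transverse to it except possibly at one ordinary tangency point.

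Bertrand and Brugall\'e \cite{BB2} found, for every $d\ge3$, a patchworked curve of bidegree $(d,0)$ in $\Sigma_2$ which is not $\cL$-isotopic to an algebraic curve of that bidegree. Their curves have four tangency points of order $d$, and their proof depends on these degenerate points. They had shown earlier \cite{BB1} that for $d=3$ there is no such example with generic pieces.

Non-algebraic $\cL$-nonsingular pseudoholomorphic curves have been obtained by other constructions, see for instance \cite{OS} and \cite{O1}. Recently Orevkov \cite{O2} found a T-curve of degree $4$ whose arrangement with the three coordinate axes of $\RR P^2$ is not algebraic.

We show that degenerate tangencies are unnecessary as soon as $d\ge4$, and that T-curves suffice.

\begin{thm}\label{main}
Suppose that $n\ge2$ and $d\ge4$, or that $n=1$ and $d\ge6$. There is a T-curve of bidegree $(d,0)$ in $\Sigma_n$ which, for every scanning order, is $\cL$-nonsingular and is not $\cL$-isotopic to any real algebraic curve of bidegree $(d,0)$ in $\Sigma_n$.
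\end{thm}

For $d=3$ the main theorem of \cite{BB1} gives the opposite conclusion. The case $d=1$ is trivial, and for $d=2$ every position with at most $2n$ tangencies is realized by a curve $y^2=P(x)$. Hence we get the following.

\begin{cor}
Let $n\ge2$. Every T-curve of bidegree $(d,0)$ in $\Sigma_n$ is, for a suitable scanning order, $\cL$-isotopic to a real algebraic curve of the same bidegree if and only if $d\le3$.
\end{cor}

The curves are built in Proposition \ref{constr}, and Proposition \ref{obstr} shows that they are not algebraic. The idea of working with a few branches of a curve over the upper half-plane is Orevkov's \cite[\S2]{O1}. Our obstruction is related in spirit to Mikhalkin's use of Menelaus' theorem in \cite[Remark 1]{O2}.

\section{Ruled surfaces and T-curves}

Let $E$ be the exceptional section of $\Sigma_n$, and let $(x,y)$ be standard coordinates on $\Sigma_n\setminus E$, so that the fibers are the lines $x=\mathrm{const}$. An algebraic curve of bidegree $(d,0)$ not containing $E$ has an equation
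$$y^d+c_1(x)y^{d-1}+\dots+c_d(x)=0,\qquad \deg c_k\le kn .$$
Its discriminant is a form of degree $nd(d-1)$ on $\CC P^1$. The corresponding polygon is the triangle $\Delta$ with vertices $(0,0)$, $(dn,0)$, $(0,d)$. The \emph{$k$-th row} of $\Delta$ consists of the points $(e,d-k)$ with $0\le e\le kn$.

We describe triangulations by sweeping $\Delta$ with a broken line through points $(e_k,d-k)$, $k=0,\dots,d$. Initially all $e_k$ are $0$, and at the end $e_k=kn$. A \emph{move} increases one $e_k$ by $1$. It sweeps a quadrangle, or a triangle if $k=d$. We use three kinds of moves.
\begin{itemize}
\item $H_k$: the quadrangle is cut along its horizontal diagonal (nothing is cut if $k=d$). The new point gets the sign opposite to that of its left neighbor.
\item $H_k^-$: the same, but the new point gets the sign of its left neighbor.
\item $V_k$: allowed when $e_{k-1}+e_{k+1}=2e_k+1$. The quadrangle is then a parallelogram, and it is cut along its non-horizontal diagonal. The new point gets the sign of its left neighbor.
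\end{itemize}
All triangles obtained have area $1/2$. So a word with $kn$ moves of index $k$ for each $k$, together with signs on the left side of $\Delta$, defines a T-curve.

A \emph{scanning order} is an ordering of the triangles which goes from left to right in each horizontal strip, two triangles with a common horizontal edge being scanned together (see \cite{IS} and \cite[\S\S5--6]{BB1}). In particular, two moves whose indices differ by at most $1$ are always scanned in the order in which they are written.

We now spell out the position of the glued curve with respect to $\cL$. The scanning time is $|x|$. Let $\sigma_k$ be the sign of the current point of the $k$-th row, and put $\tau_k=-\sigma_{k-1}\sigma_k$. Between moves, a real fiber meets the curve in $d$ real points with $|y_1|\gg\dots\gg|y_d|$. We say that $y_k$ has \emph{rank} $k$. For $x>0$ its sign is $\tau_k$.

The move $H_d$ changes $\tau_d$ and creates no tangency. During a move of index $k<d$ only the points of ranks $k$ and $k+1$ interact. After a positive rescaling of $x$ and $y$, they are given on an annulus around $|x|=1$ by
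$$\sigma_{k-1}x^{e_{k-1}}y^2+\sigma_kx^{e_k}(1\pm x)\,y+\delta\,\sigma_{k+1}x^{e_{k+1}}=0 .$$
The sign is minus for $H_k$ and plus otherwise. The constant $\delta>0$ is large for $V_k$ and small otherwise.

Call the move \emph{active} if $\tau_k=\tau_{k+1}$, that is, if $\sigma_{k-1}=\sigma_{k+1}$. A \emph{gap} is an interval of the base, bounded by two ordinary tangencies, over which exactly two points of the fiber are non-real. The discriminant of the equation above gives the following rules.
\begin{itemize}
\item An active $H_k$ creates one gap, over $x>0$. The two points reappear on the other side of all points of rank $>k+1$. Both $\tau_k$ and $\tau_{k+1}$ change.
\item An active $V_k$ creates one gap, over $x>0$. The two points reappear in the place where they disappeared. No $\tau_i$ changes.
\item An active $H_1^-$ at the beginning of the word creates a gap like that of $H_1$, but over $x<0$. No $\tau_i$ changes.
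\end{itemize}
An interval between two consecutive gaps is called a \emph{state}.

\section{Proof of the main theorem}

\subsection{The patchwork}

For $5\le k\le d$, let $\epsilon_k\in\{0,1\}$ be the parity of $kn$, and let $a_k=kn-2-\epsilon_k$. This number is even and positive. Put
$$L=(H_5^{a_5}\cdots H_d^{a_d})\,(H_5^{\epsilon_5}\cdots H_d^{\epsilon_d})\,(H_d^2\cdots H_5^2).$$
We define an integer $j$ and words $M$ and $W$ as follows.
\begin{itemize}
\item If $d=4$ and $n\ge2$, then $j=0$,
$$M=H_3^{3n}H_1^{n-2}H_2^{2n-2},\qquad W=H_1V_2\,M\,V_1H_2\,H_4^{4n}.$$
\item If $d\ge5$ and $n\ge2$, then $j=1$,
$$M=H_2^{2n-2}H_1^{n}H_4^{4n-2}\,L\,H_3^{n}H_4^2H_3^{2n-2},\qquad W=H_2V_3\,M\,V_2H_3 .$$
\item If $d\ge6$ and $n=1$, then $j=2$,
$$M=L\,H_3H_2^2H_4^2,\qquad W=H_1^-\,H_3V_4\,M\,V_3H_4 .$$
\end{itemize}
In each case $W$ has $kn$ moves of index $k$. The two $V$-moves are allowed: at the first one $(e_{j+1},e_{j+2},e_{j+3})=(1,0,0)$, and at the second one
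$$(e_j,e_{j+1},e_{j+2})=(jn,\ (j+1)n-1,\ (j+2)n-1).$$
Choose the initial signs so that $\tau_{j+1}=\tau_{j+2}=-1$, and also $\tau_1=\tau_2=-1$ if $j=2$, all other $\tau_k$ being $+1$. Let $T$ be the resulting T-curve, with an arbitrary scanning order.

Give the moves $H_j$, $H_{j+1}$, $H_{j+2}$, $H_{j+3}$ of $M$ the \emph{weights} $-1$, $3$, $-3$, $1$ respectively. Give the other moves weight $0$.

\begin{prop}\label{constr}
The curve $T$ has the following properties.
\begin{enumerate}
\item[(a)] All moves of index $<d$ are active. At both $V$-moves one has $\tau_{j+1}=\tau_{j+2}=\tau_{j+3}$.
\item[(b)] The gaps are disjoint. Over $x>0$ they come in the order $H_{j+1}$, $V_{j+2}$, the gaps of $M$, $V_{j+1}$, $H_{j+2}$. The curve is $\cL$-nonsingular and has $nd(d-1)$ real tangent fibers.
\item[(c)] As $M$ is scanned, the running sum of the weights stays non-negative and ends at $0$. It is positive at each move $H_{j+4}$ of $M$.
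\end{enumerate}
\end{prop}

\begin{proof}
(a) An active move $H_k$ remains active when repeated, and its square changes no $\tau_i$. If $n$ is odd, the middle factor of $L$ is $H_5H_7\cdots$. So if $\tau_5=\dots=\tau_d$ when $L$ begins, its moves of index $<d$ are active, and $L$ multiplies these signs by $(-1)^n$.

Suppose $j\le1$. When $M$ begins, all $\tau_k$ are $+1$. For $j=0$, the first two factors of $M$ multiply $(\tau_3,\tau_4)$ and $(\tau_1,\tau_2)$ by $(-1)^n$. For $j=1$, the factors $H_1^n$, $L$ and $H_3^n$ do the same to $(\tau_1,\tau_2)$, $(\tau_5,\dots,\tau_d)$ and $(\tau_3,\tau_4)$. Each remaining factor is an even power applied to two equal signs.

If $j=2$, then $M$ begins with the signs $(-,-,+,\dots,+)$. After $LH_3$ all signs are negative, and only squares follow. In all three cases the $\tau_k$ are all equal when $M$ ends.

(b) Each move of $M$ belongs to a subword of $W$ going from $V_{j+2}$ to $V_{j+1}$ in which consecutive indices differ by at most $1$. For the moves of $L$, use its first and last factors. Hence all of $M$ is scanned after both triangles of $V_{j+2}$ and before both triangles of $V_{j+1}$.

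Only $H_1^-$ and $H_d$ can be scanned between the two triangles of a $V$-move, and they create no gap over $x>0$. The number of tangencies is $2\sum_{k<d}kn=nd(d-1)$.

(c) The total weight is $0$ in each case, so the running sum is non-negative once all positive weights have been scanned. For $j=0$, all positive weights precede all negative ones.

Let $j=1$. The moves $H_2$ precede the moves $H_1$, and together they weigh $5n-6>0$. So before the first $H_3$ the sum is non-negative, and it is positive once an $H_4$ has been scanned. From the first $H_3$ to the last $H_4$ it is at least
$$(5n-6)+(4n-2)-3n=6n-8>0 .$$
Every $H_5$ lies between the first and the last $H_4$.

Let $j=2$. The move $H_3$ precedes both moves $H_2$, and the moves $H_4$ follow all positive weights. Every $H_6$ lies between the first and the last $H_5$. The claim follows.
\end{proof}

\subsection{The algebraic obstruction}

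From now on, assume that a real algebraic curve $\Gamma$ of bidegree $(d,0)$ is $\cL$-isotopic to $T$. The isotopy transports gaps, states and ranks to $\Gamma$.

Every component of the real part of $T$ has a tangency, so $E\not\subset\Gamma$. The discriminant of $\Gamma$ is not identically zero, since some fibers contain $d$ distinct points. By Proposition \ref{constr}(b), all its zeros are real and simple. Thus over the upper half-plane $\HH$ the curve $\Gamma$ splits into $d$ disjoint holomorphic \emph{sheets}, which extend continuously to $\RR P^1$. We always follow $\RR P^1$ in the increasing direction, passing around special points along small half-circles in $\HH$.

Over a neighborhood of a gap we may use any real projective coordinate on the fibers which is holomorphic in $x$ and whose point at infinity lies on $E$ or on a sheet that stays real.

\begin{lemma}\label{rule}
Of the two sheets which merge at the beginning of a gap, the smaller one has positive imaginary part in the gap, and it reappears as the larger one. The argument of their difference decreases by $\pi/2$ at each end of the gap.
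\end{lemma}

\begin{proof}
Near an end $x_0$ of the gap, the difference is equivalent to $c(x-x_0)^{1/2}$ with $c\neq0$. Inside the gap it is purely imaginary and non-zero.
\end{proof}

Consequently the two sheets keep their ranks across the gap of an $H$-move, and exchange them across the gap of a $V$-move. Let
$$Z,\ C,\ A,\ B,\ D$$
be the sheets of ranks $j,\dots,j+4$ just before the gap $V_{j+2}$. If $j=0$, put $Z=E$. Throughout $M$, the sheets $C,B,A,D$ have ranks $j+1,\dots,j+4$. The first and the last gap over $x>0$ both involve the pair $\{A,C\}$.

If $j\ge1$, the isotopy determines the cyclic order of the five sheets in every state. If $j=0$ we must locate $E$, because the isotopy may move it.

\begin{lemma}\label{section}
If $d=4$, then in every state $E$ lies between the same two sheets for $\Gamma$ as it does for $T$.
\end{lemma}

\begin{proof}
For $T$, the linear orders of the sheets in the successive states are, up to reversal,
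\begin{multline*}
CADB\xrightarrow{H_1}DBAC\xrightarrow{V_2}DABC\xrightarrow{\text{block}}DABC\xrightarrow{H_2}BADC\xrightarrow{H_2}\cdots\\
\cdots\xrightarrow{H_2}DABC\xrightarrow{V_1}DACB\xrightarrow{H_2}CADB .
\end{multline*}
Here the \emph{block} consists of the moves $H_3$ and $H_1$ of $M$. In each of its states, the pairs $\{A,D\}$ and $\{B,C\}$ lie one above the other.

In a state, the sheets cut the fiber into four arcs. With respect to the orders above, there are an outer arc, a middle arc and two lateral arcs. The lateral arcs are those with an odd number of sheets below them, and this parity is constant along a path disjoint from the curve. So for $\Gamma$ the section $E$ is either always lateral or never lateral. Moreover, it cannot lie in an arc which shrinks to a point at an end of the state. We must prove that it is always outer.

Use standard coordinates for $\Gamma$, with $x=\infty$ inside a state. The difference of two sheets has no zero in $\HH$ and is equivalent to $cx^n$ at infinity, with $c\ne0$. Hence its argument varies by $-n\pi$ along $\RR$.

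Say that a gap \emph{jumps over} a real sheet $R$ if its pair reappears on the other side of $R$. In that case, by Lemma \ref{rule}, $\arg(X-R)$ varies by $\pi$ for the sheet $X$ of the pair which is nearer to $R$, and by $-\pi$ for the other one. If there is no jump, both variations are $0$.

\emph{Step 1.} Consider $\arg(A-D)$. The gaps $H_3$ contribute $-3n\pi$. The sheet $A$ takes part in $2n+1$ other gaps, and $D$ in none. So at most one of these $2n+1$ gaps fails to jump over $D$.

If $E$ were lateral, the consecutive states $DACB$, $CADB$, $DBAC$ would have the orders $ACBD$, $BCAD$, $BACD$ for $\Gamma$, and two gaps would fail. So $E$ is never lateral.

The middle arc shrinks to a point in the states $DBAC$ and $DACB$, and in each state $DABC$ adjacent to a gap $V_2$ or $H_2$. Hence $E$ is outer in these states. In particular, $V_2$ does not jump over $D$. Therefore every gap $H_2$ does, and this forces $E$ to be outer in the states $BADC$ and $CADB$. Only the states inside the block remain.

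\emph{Step 2.} Consider $\arg(B-A)+\arg(B-D)$, whose total variation is $-2n\pi$. The first gap $H_1$ contributes $\pi$, the gap $V_2$ contributes $-\pi$, and each of the $2n-2$ gaps $H_2$ of $M$ contributes $-2\pi$. The gaps $H_3$, the gap $V_1$ and the last gap contribute $0$.

So the $n-2$ gaps $H_1$ of the block contribute $2(n-2)\pi$, which is the largest possible amount. Each of them therefore jumps over $A$ and $D$, with $B$ as the nearer sheet.

\emph{Step 3.} It remains to show that no gap $H_3$ jumps over $B$. The function
$$\rho=\frac{2B-A-D}{A-D}$$
maps $\HH$ to $\CC\setminus\{\pm1\}$, so its boundary loop is contractible there. One has $\rho\in[-1,1]$ exactly when $B$ lies on the segment $[A,D]$. Outside the block this happens only in the state $DBAC$. In the two adjacent gaps $\Im A<0$, so $\Im\rho>0$ just before and just after this state, and the loop can be pushed off $[-1,1]$ there. Hence the path of $\rho$ along the block is homotopic in $\CC\setminus\{\pm1\}$, with fixed ends, to a path in $\CC\setminus[-1,1]$.

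Record counterclockwise crossings of the rays $(1,\infty)$ and $(-\infty,-1)$ by the letters $a$ and $b$, and clockwise crossings by their inverses. The reduced word of a path is a homotopy invariant. For a path in $\CC\setminus[-1,1]$, its letters alternate.

In each state of the block, $\rho$ lies on one of the two rays. It enters and leaves this ray counterclockwise, by Lemma \ref{rule} for a gap $H_3$ and by Step 2 for a gap $H_1$. Inside the gaps it meets neither ray. Prolong the path slightly at both ends, so that the first and last states also give counterclockwise crossings.

The word of the block is then positive, hence reduced, hence alternating. So $\rho$ changes sign across each gap $H_3$. Since $A-D$ also changes sign, the gap does not jump over $B$.
\end{proof}

We will use the following form of the argument principle.

\begin{lemma}\label{hopf}
Let $\phi$ be a branch of an algebraic function, holomorphic and without zeros on $\HH$, and let $\psi=\log\phi$. Let $p,q\in\RR P^1$ be points where $\psi$ is real and $\psi(p)<0<\psi(q)$. Then the following two conditions cannot both hold.
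\begin{enumerate}
\item[(i)] On the arc from $q$ to $p$, one has $\Im\psi\le0$.
\item[(ii)] On the arc from $p$ to $q$, one has $\Im\psi\ge0$ outside finitely many disjoint closed intervals. On each of these intervals $\psi$ is finite and omits one of the rays $[0,\infty)$, $(-\infty,0]$, and $\Im\psi>0$ at both ends.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\psi$ has finitely many zeros and singular points on $\RR P^1$. Pass around them along half-circles whose radii tend to $0$, and follow a continuous determination $\theta$ of $\arg\psi$. At a singular point, $|\operatorname{Re}\psi|\to\infty$ while $\Im\psi$ is bounded, so in the limit $\theta$ does not jump. At a zero, $\psi\sim c(x-x_0)^r$ with $r>0$, so $\theta$ jumps down.

On the arc from $p$ to $q$, outside the exceptional intervals, write $\theta=\theta_0+2\pi m$ with $\theta_0\in[0,\pi]$. The integer $m$ can change only at a zero, where it cannot increase. It has the same value at both ends of an exceptional interval, because $\psi$ omits a ray there. So $\theta$ varies by at most $\theta_0(q)-\theta_0(p)=-\pi$ on this arc.

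The same reasoning with $\theta_0\in[-\pi,0]$ gives the bound $-\pi$ on the other arc. But the total variation is $2\pi$ times the number of zeros of $\psi$ in $\HH$, a contradiction.
\end{proof}

\begin{prop}\label{obstr}
The curve $\Gamma$ does not exist.
\end{prop}

\begin{proof}
Consider
$$\phi=\frac{(B-D)^2\,(A-Z)\,(C-Z)}{(B-Z)^2\,(A-D)\,(C-D)} .$$
This function does not depend on the projective coordinate on the fibers. It is holomorphic and has no zeros on $\HH$. In a coordinate with $D=0$ and $Z=\infty$, it equals $B^2/(AC)$.

Let $p$ be the beginning of the gap $V_{j+2}$, and let $q$ be the end of the gap $V_{j+1}$. By Proposition \ref{constr}(a), and Lemma \ref{section} if $j=0$, such a coordinate can be chosen so that
$$0<A=B<C\ \text{ at } p,\qquad 0<A<B=C\ \text{ at } q .$$
Thus $0<\phi(p)<1<\phi(q)$. Let $\psi$ be the branch of $\log\phi$ which is real at $p$, and put $h=\Im\psi/\pi$. On each state, $h$ is a constant integer. We follow it through the gaps from $p$ to $q$.

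\emph{Gaps $V_{j+2}$, $V_{j+1}$, $H_{j+1}$, $H_{j+2}$.} Take $D=0$ and $Z=\infty$, with the pair merging on the positive half-line. In the gap, $B$ is conjugate to $A$ or to $C$, so $\arg\phi$ varies as $3\arg B$. Let $h_0$ be the value of $h$ before the gap.

For the first three moves, $B$ is the smaller sheet of the pair. Hence $0<\arg B<\pi$ and $h_0<h<h_0+3$ in the gap. For a $V$-move the pair reappears on the positive half-line, and $h$ returns to $h_0$. For $H_{j+1}$ it reappears on the negative half-line, and $h$ ends at $h_0+3$.

For $H_{j+2}$, the sheet $B$ is the larger one and the pair reappears on the negative half-line. Hence $h_0-3<h<h_0$ in the gap, and $h$ ends at $h_0-3$.

\emph{Gaps $H_{j+3}$.} Here $A=\bar D$. Take $Z=\infty$, so that
$$\phi=\frac{(B-D)^2}{(A-D)(C-D)} .$$
The pair jumps over neither $B$ nor $C$. By Lemma \ref{rule}, $h$ ends at $h_0+1$, and inside the gap it tends to $h_0+\frac12$ at both ends.

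We claim that $\phi\notin[1,\infty)$ in the gap. By a real affine change of coordinate in the fiber, assume $D=i$ and $A=-i$. If $\phi=t$ is real, then $(B-i)^2=-2it(C-i)$. Taking real parts gives $B^2=1-2t$, so $t\le\frac12$. Thus $\psi$ omits $[0,\infty)$.

\emph{Gaps $H_j$, for $j\ge1$.} Here $C=\bar Z$, and the pair reappears on the same arc of the complement of $\{A,B,D\}$. Exchanging $(A,D)$ with $(C,Z)$ replaces $\phi$ by $1/\phi$. By the previous case, $h$ ends at $h_0-1$, it tends to $h_0-\frac12$ at both ends of the gap, and $\psi$ omits $(-\infty,0]$.

\emph{Gaps $H_{j+4}$.} Among the five sheets only $D$ is non-real. With $Z=\infty$, it jumps over none of $A,B,C$, so $h$ returns to $h_0$. If $\phi=t\ge1$ somewhere in the gap, then $D$ is a root of the real polynomial
$$s\longmapsto(B-s)^2-t(A-s)(C-s).$$
This polynomial is positive at $s=A$, and its coefficient of $s^2$ is $1-t\le0$. So it has no non-real root. Thus $\psi$ omits $[0,\infty)$.

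The other gaps of $M$ involve none of the five sheets. We have shown that, on the states between the two $V$-moves, $h$ is the running sum of the weights. By Proposition \ref{constr}(c), $h(q)=0$, so $\psi(p)<0<\psi(q)$. The same proposition gives condition (ii) of Lemma \ref{hopf}, with the gaps $H_j$, $H_{j+3}$ and $H_{j+4}$, slightly shortened, as exceptional intervals.

It remains to check condition (i). The arc from $q$ to $p$ contains the last and the first gap over $x>0$. In both of them $A=\bar C$, so $\phi=B^2/|A|^2>0$ in a coordinate with $D=0$ and $Z=\infty$. If $j\le1$ there is no other gap, and $h=0$ on the whole arc.

If $j=2$, there is also the gap $H_1^-$. It involves $Z$ and the sheet $Z'$ of rank $1$. By our choice of initial signs, the order in $T$ at $x=0$ is $Z'<Z<C<A<D<B$. So just before this gap the order is $C<A<D<B<Z<Z'$. In a suitable coordinate with $D=\infty$, it becomes $B<Z<Z'<C<A$, and
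$$\phi=\frac{(A-Z)(C-Z)}{(Z-B)^2}.$$
By Lemma \ref{rule}, $\Im Z>0$ in the gap, so $h<0$ there. The pair reappears between $B$ and $C$, so $h$ returns to $0$.

Thus (i) holds in all cases, which contradicts Lemma \ref{hopf}.
\end{proof}

This proves Theorem \ref{main}.

\section{Concluding remarks}

\begin{enumerate}
\item The smallest example has bidegree $(4,0)$ in $\Sigma_2$. Its word is $H_1V_2H_3^6H_2^2V_1H_2H_4^8$. From top to bottom, the rows carry the signs
$$({+}),\quad({+}{-}{-}),\quad({+}{+}{-}{+}{-}),\quad({-}{+}{-}{+}{-}{+}{-}),\quad({+}{-}{+}{-}{+}{-}{+}{-}{+}).$$

\item For $n=1$, Theorem \ref{main} and \cite{BB1} leave out the degrees $d=4$ and $d=5$. We do not settle these two cases. The quartic of \cite{O2} does not settle the first one either, since its obstruction involves a coordinate axis which is not a fiber.

\item The proof uses that all tangent fibers are real, and this information is lost under an arbitrary isotopy of $\RR\Sigma_n$. We do not claim that our curves remain non-algebraic when the pencil is forgotten.
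\end{enumerate}

\end{document}
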